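\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}
\allowdisplaybreaks
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sinc}{sinc}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Central sections of the $n$-cube and majorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cube, sections, volume, majorization}

\begin{document}

\begin{abstract}
We show that the volume of the central section of the $n$-cube orthogonal to a unit vector $u$ is a Schur concave function of $(u_1^2,\ldots,u_n^2)$ on the set where $\max_i u_i^2\le 1/3$. The constant $1/3$ is optimal in every dimension $n\ge3$. This contains the theorem of Bartha, Fodor and Gonz\'alez Merino that diagonal sections grow with the dimension from $n=3$ on. On the same set we obtain a comparison in the convex order for the squared marginals of the cube.
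\end{abstract}

\maketitle

\section{Introduction}
Let $C^n=[-\frac12,\frac12]^n$. For a unit vector $u\in\mathbb{R}^n$, the formula of P\'olya \cite{P} and Ball \cite{B} reads
\begin{equation}\label{polya}
\sigma(u):=\vol_{n-1}(C^n\cap u^\perp)=\frac2\pi\int_0^\infty\prod_{i=1}^n\sinc(u_it)\,dt,\qquad \sinc t=\frac{\sin t}{t}.
\end{equation}
Write $I(n)$ for the value of $\sigma$ at a main diagonal. One has $I(n)\to\sqrt{6/\pi}$ (see \cite{H}), whereas Ball \cite{B} proved that the maximum of $\sigma$ is $I(2)=\sqrt2$.

Bartha, Fodor and Gonz\'alez Merino \cite{BFG} proved, using Laplace's method and interval arithmetic, that $I(n)<I(n+1)$ for $n\ge3$. Pournin \cite{Po2} extended this to ranges of non-central diagonal sections. He also showed \cite{Po1} that the main diagonal is a strict local maximum of $\sigma$ for $n\ge4$. Ambrus and G\'argy\'an \cite{AG1,AG2} reproved the latter fact, found non-diagonal critical directions, and bounded the ratios $I(n+2)/I(n)$.

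Put $u^2=(u_1^2,\ldots,u_n^2)$. We write $u^2\prec v^2$ if, for every $k$, the $k$ largest coordinates of $u^2$ have sum at most that of the $k$ largest coordinates of $v^2$. The diagonals of faces form a chain in this order, so it is natural to ask where $\sigma$ is monotone with respect to $\prec$. It is not monotone on the whole sphere, since $I(1)<I(2)>I(3)$.

Lata\l a and Oleszkiewicz \cite{LO} proved such monotonicity for the moments $\int_{C^n}|\langle u,x\rangle|^p\,dx$ with $p\ge1$, and Tang and Tkocz \cite{TT} recently derived Ball's theorem from the case $p=1$. Sections correspond to the limit $p\to-1$. As noted in \cite{ENT}, the known arguments for monotonicity break down for $p<1$; for sharp moment bounds in that range see \cite{CKT,CGT}. A majorization result for sections in the unsquared coordinates, with a different normalization, is given in \cite{KRST}.

We find the exact bound on the coordinates under which monotonicity holds.

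\begin{theorem}\label{main}
Let $n\ge3$, and let $u,v\in\mathbb{R}^n$ be unit vectors with $u^2\prec v^2$ and $\max_iv_i^2\le1/3$. Then
$$\vol_{n-1}(C^n\cap u^\perp)\ge\vol_{n-1}(C^n\cap v^\perp).$$
For no $n\ge3$ can $1/3$ be replaced by a larger number.
\end{theorem}

\begin{corollary}\label{cor}
If $3\le k\le n$ and the unit vector $u\in\mathbb{R}^n$ satisfies $\max_iu_i^2\le1/k$, then
$$I(k)\le\vol_{n-1}(C^n\cap u^\perp)\le I(n).$$
The second inequality is strict unless $u$ is parallel to a main diagonal.
\end{corollary}

Taking for $u$ the diagonal of a facet gives the theorem of \cite{BFG}, which we do not use. Theorem~\ref{main} also leads to a comparison of entire distributions.

\begin{theorem}\label{convex}
Let $u,v$ be as in Theorem~\ref{main}. For every continuous convex function $\Phi$ on $[0,\infty)$,
$$\int_{C^n}\Phi(\langle u,x\rangle^2)\,dx\ge\int_{C^n}\Phi(\langle v,x\rangle^2)\,dx .$$
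\end{theorem}

By monotone convergence, this extends the theorem of \cite{LO} to all $p>-1$ on the set $\max_iu_i^2\le1/3$. For $\ell_p$-balls with $1\le p\le2$, an inequality of this type in the opposite direction was proved by Fafe \cite{F}.

In Section~\ref{sec:spread} we differentiate $\sigma$ as two coordinates approach each other, and determine the sign of the derivative when the other coordinates are well spread. Section~\ref{sec:merge} treats further configurations by merging coordinates. Section~\ref{sec:final} completes the proofs, using two explicit estimates from the Appendix. The numerical input consists of finitely many values of standard functions and of explicit one-dimensional integrals.

\section{Proof of the monotonicity for well spread coordinates}\label{sec:spread}

Let $U,U_1,U_2,\ldots$ be independent and uniform on $[-1,1]$, and let $G$ be an independent standard Gaussian variable. For a finite list $A=(a_1,\ldots,a_k)$ of positive numbers put
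$$X_A=\sum a_iU_i,\qquad |A|^2=\sum a_i^2,\qquad P_A(t)=\prod\sinc(a_it).$$
Let $g_A$ be the density of $X_A$, and set $h_A=-g_A'$ and $\sigma(A)=2g_A(0)$. For $|A|=1$ this agrees with \eqref{polya}. We write $(b,A)$ for the list $A$ with $b$ appended. The identity
\begin{equation}\label{merge}
\sinc(xt)\sinc(yt)=\frac1{2xy}\int_{|x-y|}^{x+y}z\sinc(zt)\,dz
\end{equation}
says that two entries $x,y$ may be \emph{merged} into one random entry without changing the law of $X_A$. This is the one-dimensional form of the familiar representation by random vectors on $S^2$, cf.\ \cite{CKT}. Merging all entries shows that $X_A$ has the law of $\rho U$, with $\rho$ independent of $U$. If $k\ge2$, then $\rho$ has density $2\rho h_A(\rho)$.

Fix $b>c>0$. Throughout the paper,
$$s=b^2+c^2,\qquad w=2bc,\qquad l=b-c=\sqrt{s-w},\qquad r=b+c=\sqrt{s+w},\qquad q=s/r .$$
Note that $\max(l,c)<q<b$. Increasing $w$ with $s$ fixed brings $b$ and $c$ closer together. By \eqref{merge},
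\begin{equation}\label{D}
\frac{\partial}{\partial w}\sigma(b,c,A)=\frac{D(A)}{2w^2},\qquad D(A):=w\bigl(\sigma(l,A)+\sigma(r,A)-2\sigma(b,c,A)\bigr).
\end{equation}
Since $\sigma(z,\rho)=1/\max(z,\rho)$, a direct calculation gives
$$D(A)=-\E\Psi(\rho),\qquad \Psi(\rho)=\int_{\max(l,\rho)}^{\max(r,\rho)}\Bigl(1-\frac s{z^2}\Bigr)dz .$$
The function $\Psi$ is constant on $[0,l]$, equals $(r-\rho)(\rho-q)/\rho$ on $[l,r]$, and vanishes beyond $r$. It is nondecreasing on $[0,\sqrt s]$, changes sign only at $q$, and satisfies $\int_0^\infty\rho^2\Psi(\rho)\,d\rho=0$.

Call a list with at least two entries \emph{regular} if $h_A(x)/x$ is nonincreasing on $(0,\infty)$, that is, if $g_A(\sqrt x)$ is convex. Convexity in the squared variable is also the idea behind \cite{LO,ENT}.

\begin{lemma}\label{regular}
If $A$ is regular, then $D(A)\ge0$, with equality only if $h_A(x)/x$ is constant on $(0,r)$.
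\end{lemma}
\begin{proof}
We have $D(A)=2\int_0^r\rho^2\Psi(\rho)\bigl(h_A(q)/q-h_A(\rho)/\rho\bigr)d\rho$, and the integrand is nonnegative.
\end{proof}

\begin{lemma}\label{P}
Let all entries of $B$ be at most $\delta$, and put $N=|B|^2/\delta^2$. Then $P_B(t)e^{|B|^2t^2/6}$ is positive and nonincreasing on $[0,\pi/\delta)$. If $0<\delta\theta<\pi$ and $\delta t\ge2.19$, then
\begin{equation}\label{ratio}
P_B(\theta)\ge\sinc(\delta\theta)^N,\qquad |P_B(t)|\le(\delta t)^{-N},\qquad \frac{|P_B(t)|}{P_B(\theta)}\le\Bigl(\frac{\theta}{t\sin\delta\theta}\Bigr)^N.
\end{equation}
\end{lemma}
\begin{proof}
On $[0,\pi)$ we have $\log\sinc x=-x^2/6-\sum_{k\ge2}c_kx^{2k}$ with $c_k>0$. This gives the monotonicity and the first bound. For $T\ge2.19$, the number $T^{-2}\log T$ is at most $1/6$, and at most $x^{-2}\log x$ when $\pi\le x\le T$. Hence $|\sinc x|\le T^{-x^2/T^2}$ for $0\le x\le T$, which gives the second bound. The third follows from the first two.
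\end{proof}

We evaluate Gaussian integrals by the following formula and its derivative in $x$:
\begin{equation}\label{gauss}
\int_0^\infty t^2\cos(xt)e^{-\alpha t^2/2}dt=\sqrt{\pi/2}\;\alpha^{-3/2}\bigl(1-x^2/\alpha\bigr)e^{-x^2/(2\alpha)}.
\end{equation}

\begin{theorem}\label{criteria}
Let $1\ge\eta\ge\eta'$ be the three largest entries of $A$, with $\eta'=0$ if there are only two, and let $S=|A|^2-1$. Each of the following conditions implies that $A$ is regular:
$$\text{\rm(a) }\ \eta+\eta'\ge1;\qquad\text{\rm(b) }\ S-\eta^2\ge5(1-\eta)^2;\qquad\text{\rm(c) }\ S\ge3/2.$$
\end{theorem}
\begin{proof}
In this proof we add $\varepsilon G$ to every $X_A$, including the empty sum, and let $\varepsilon\to0$ at the end. This multiplies $P_A$ by a decreasing positive function. So the monotonicity in Lemma~\ref{P}, and the last bound in \eqref{ratio} for $t\ge\theta$, remain valid.

Now $h_A$ is odd and real analytic, and $h_{(a,B)}(x)=\frac1{2a}\int_{|x-a|}^{x+a}h_B$ for $x>0$. Marginals of log-concave functions are log-concave \cite{Pr}, so by induction $h_A$ is log-concave on $(0,\infty)$. Hence there is $m_A>0$ with $h_A'>0$ on $(0,m_A)$ and $h_A'<0$ on $(m_A,\infty)$.

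\emph{Step 1. With $a=\max A$, we have $m_A\ge a$, and $h_A$ is concave on $[(2a-m_A)_+,m_A]$.} For the empty list, with $a=0$, this is clear. Let $A=(a,B)$. The formula $2ah_A'(x)=h_B(x+a)-h_B(x-a)$ shows that $m_A>a$ and $m_A-a<m_B$. Thus $|x-a|<m_B$ for $x$ in the stated interval. Consider
$$2ah_A''(x)=h_B'(x+a)-h_B'(|x-a|).$$
If $x+a\ge m_B$, this is negative. Otherwise $|x-a|\ge a-x>2a-m_B\ge2\max B-m_B$, and it is nonpositive by induction.

\emph{Step 2. Each of the three conditions implies $g_A^{(4)}(0)\ge0$.} Write $A=(1,\eta,B)$ and $\delta=1-\eta$. Then
$$2\eta\,g_A^{(4)}(0)=h_B'(\delta)-h_B'(1+\eta).$$
This is nonnegative whenever $\delta\le m_B$. Indeed, either $1+\eta\ge m_B$, or $m_B>2\max B$ and $h_B$ is concave on $[0,m_B]$ by Step~1. In case (a) we have $\delta\le\eta'\le m_B$.

Suppose that (b) holds and (a) fails. The list $B'=B/\delta$ has entries at most $1$, and $|B'|^2\ge5$. Up to a positive factor, $h_B'(\delta)$ equals $\int_0^\infty t^2\cos t\,P_{B'}(t)\,dt$. On $[0,\pi]$, the function $\cos t$ changes sign only at $\pi/2$. So Lemma~\ref{P} and \eqref{gauss} give
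$$\int_0^\infty t^2\cos t\,\frac{P_{B'}(t)}{P_{B'}(\pi/2)}\,dt\ge e^{5\pi^2/24}\int_0^\pi t^2\cos t\;e^{-5t^2/6}dt-\int_\pi^\infty t^2\Bigl(\frac\pi{2t}\Bigr)^5dt>1.3-0.5 .$$
Hence $\delta<m_B$.

If (c) holds and $\eta\ge1/2$, then (b) holds. If (c) holds and $\eta<1/2$, put $C=(\eta,B)$. In the same way,
$$\frac{\pi g_A^{(4)}(0)}{P_C(\pi)}=\int_0^\infty t^3\sin t\,\frac{P_C(t)}{P_C(\pi)}\,dt\ge e^{\pi^2/4}\int_0^{2\pi}t^3\sin t\;e^{-t^2/4}dt-\int_{2\pi}^\infty\frac{\pi^6}{t^3}\,dt>30-13.$$

\emph{Step 3.} Each condition is preserved when an entry $x\le1$ is appended. Therefore $h_A''(x)=-x\,g_{(x,A)}^{(4)}(0)\le0$ for $0<x\le1$. Together with Step~1, this shows that $h_A$ is concave on $[0,m_A]$. Since $h_A(0)=0$ and $h_A$ decreases beyond $m_A$, the list is regular.
\end{proof}

\section{Merging the remaining coordinates}\label{sec:merge}

Suppose that all entries of a list are at most $\lambda$. Keep merging two entries as long as some two have sum at most $\lambda$. This represents the law of the sum as a mixture over \emph{$\lambda$-reduced} lists, whose entries are at most $\lambda$ and have pairwise sums greater than $\lambda$. A reduced list with at least three entries is regular, by Theorem~\ref{criteria}(a) and scaling. Note also that $D(A)$ depends linearly on the law of $X_A$.

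Put $\chi(\rho)=\rho\Psi(|\rho|)$ and $F(x)=-\frac12\int_x^\infty\chi$. By \eqref{merge},
\begin{equation}\label{two}
D(y,z)=-\frac1{2yz}\int_{y-z}^{y+z}\chi=\frac{F(|y-z|)-F(y+z)}{yz}.
\end{equation}
The function $F$ decreases on $[0,q]$ and is nonpositive on $[q,\infty)$. Explicitly,
$$F(x)=c^3\Bigl(\frac13-\frac{x^2}{rl}\Bigr)\ \text{ on }[0,l],\qquad F(x)=\frac{(r-x)^2(3q-r-2x)}{12}\ \text{ on }[l,r].$$
Its zero $x_0\in(0,q)$ is $(3q-r)/2\ge l$ if $b\le2c$, and $\sqrt{rl/3}\ge c$ if $b\ge2c$. In both cases
\begin{equation}\label{x0}
x_0\ge\min(l,c),\qquad x_0^2\ge s/8.
\end{equation}

\begin{lemma}\label{top}
If all entries of $A$ are at most $c$, then $D(A)\ge0$.
\end{lemma}
\begin{proof}
We may assume that $A$ is $c$-reduced and has at most two entries. For one entry $y$, we have $D=-\Psi(y)\ge0$. Let there be two entries $y\ge z$. If $y-z\ge l$, then $\chi$ is concave on $[y-z,y+z]\subset[l,r]$ and $\chi(y)\le0$, so \eqref{two} is nonnegative. Otherwise $y-z\le x_0$ by \eqref{x0}, and hence $F(y-z)\ge F(y+z)$.
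\end{proof}

\begin{lemma}\label{large}
Let $b\le1$ and $\eta=\max B\le1$. If $(1-\eta)^2\le3s/32$, then $D(1,B)\ge0$.
\end{lemma}
\begin{proof}
Put $\delta=1-\eta<1/2$. Replace the entries of $B$ other than $\eta$ by a $1$-reduced list. Theorem~\ref{criteria}(a) then applies unless we are left with $(1,\eta,y)$, where $0\le y<\delta$. By continuity assume $y>0$. Merge $\eta$ with $y$, and use \eqref{two} and the fact that $F\le0$ on $[1,\infty)$. This gives
$$\eta D(1,\eta,y)\ge\frac1{2y}\int_{\delta-y}^{\delta+y}F(x)\,dx\ge F\Bigl(\sqrt{\delta^2+y^2/3}\Bigr)\ge0.$$
The second step is Jensen's inequality: $F(\sqrt x)$ has the nondecreasing derivative $\Psi(\sqrt x)/4$ on $[0,s]$. The last step follows from $4\delta^2/3\le s/8\le x_0^2$.
\end{proof}

We shall also need the Fourier form of \eqref{D}. Let
$$j(x)=\frac{3(\sinc x-\cos x)}{x^2}=3\int_0^1\xi^2\sinc(\xi x)\,d\xi,\qquad M(t)=\sinc lt+\sinc rt-2\sinc bt\,\sinc ct .$$
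Then $\partial_w(\sinc bt\,\sinc ct)=M(t)/(2w)$. Differentiation gives $(tM)'=\frac29b^2c^2t^4j(bt)j(ct)$, an instance of Lommel's integral \cite{W}. Hence
\begin{equation}\label{L}
D(A)=\frac{2w}\pi\int_0^\infty MP_A\,dt,\qquad M(t)=\frac{2b^2c^2t^4}{45}L(t),\qquad L(t)=5\int_0^1\xi^4j(\xi bt)j(\xi ct)\,d\xi .
\end{equation}

\begin{lemma}\label{dom}
Among lists with entries at most $\tau$, the quantity $\E(\tau^2-X_B^2)_+$ is Schur concave in the squared entries. For such lists, $\E(X_B^2-\tau^2)_+\le\E(|B|^2G^2/3-\tau^2)_+$.
\end{lemma}
\begin{proof}
We have $\E(\tau^2-X_B^2)_+=\frac{4\tau^3}{3\pi}\int_0^\infty j(\tau t)P_B(t)\,dt$. Let $B=(b,c,A)$. By appending arbitrarily small entries, we may assume that $A$ has at least four entries, so that the integrals below converge absolutely. By \eqref{L}, the derivative in $w$ is a positive multiple of an average of the numbers
$$\int_0^\infty t^4j(\tau t)P_C(t)\,dt=-\frac{3\pi}\tau\,\frac{d}{dx}\frac{h_C(x)}x\Big|_{x=\tau},\qquad C=(y,z,A),\quad y\le b,\ z\le c.$$
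These are nonnegative, because $h_C(x)/x$ is nonincreasing on $(\tau,\infty)$. It suffices to check this for $\tau$-reduced lists. With one entry, $h$ vanishes there. With two entries $y,z$, it is a multiple of the indicator of $[|y-z|,y+z]$. With more entries, the list is regular.

For the last claim, repeatedly replace each entry $y$ by two entries $y/\sqrt2$. Then apply the central limit theorem and the identity $(x^2-\tau^2)_+=x^2-\tau^2+(\tau^2-x^2)_+$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{convex}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{main}]
Arrange $u^2$ and $v^2$ in decreasing order. The segment joining them consists of ordered vectors with coordinates at most $1/3$. Delete the coordinates that vanish on the whole segment; at least three remain. By \eqref{polya}, $\sigma$ is continuous on the segment and is a $C^1$ function of the squared coordinates near each interior point. Its derivative in the direction $v^2-u^2$ is
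$$\sum_k(\partial_k\sigma-\partial_{k+1}\sigma)\sum_{i\le k}(v_i^2-u_i^2).$$
By \eqref{D}, it is enough to prove $D(A)\ge0$ when $b>c$ are consecutive coordinates and $A$ is the list of all the others.

If $b,c$ are the first two coordinates, this is Lemma~\ref{top}. Otherwise, scale so that the largest coordinate is $1$. Then $A=(1,B)$ and $b\le1$. With $S=|B|^2$, the hypothesis becomes
$$S+s\ge2.$$
Let $\eta\ge\eta'$ be the largest entries of $B$. By Lemma~\ref{regular}, Theorem~\ref{criteria} and Lemma~\ref{large}, we may assume that
$$\eta+\eta'<1,\qquad S-\eta^2<5(1-\eta)^2,\qquad S<3/2,\qquad \eta<1-\sqrt{3s/32}.$$
Then $\eta<0.7$. This follows from the fourth inequality if $s\ge1$, and from the second if $S\ge1$. If $S\le0.69$, the fourth inequality gives $\eta<0.65$.

Next we show that $\eta\le c$. Otherwise $\eta\ge b$, since $b$ and $c$ are consecutive, and so $\eta^2\ge s/2>1/4$. For $1/2\le\eta\le3/4$ we then get $S-\eta^2\ge2-3\eta^2\ge5(1-\eta)^2$, a contradiction.

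If $S\ge4/7$, then $D(A)\ge0$ by Theorem~\ref{app}(2) of the Appendix. If $S\le4/7$, we apply Theorem~\ref{app}(1). Its hypothesis $\eta\le\sqrt{1-S}$ holds because $\eta\le\sqrt S$ when $S\le1/2$, and $\eta<0.65<\sqrt{3/7}$ otherwise.

For sharpness, consider the direction of $(1,b,c,0,\ldots,0)$ with $1/2<c<b<1$. Here $q<1<r$, so $D(1)=-\Psi(1)<0$. Thus bringing $b$ and $c$ closer strictly decreases the volume. As $b,c\to1$, the largest squared coordinate of the unit normal tends to $1/3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Both inequalities follow from $(\frac1n,\ldots,\frac1n)\prec u^2\prec(\frac1k,\ldots,\frac1k,0,\ldots,0)$. If $u$ is not a main diagonal, then $n\ge4$, and $u^2$ majorizes $(\frac1n+\varepsilon,\frac1n-\varepsilon,\frac1n,\ldots,\frac1n)$ for small $\varepsilon>0$. Let $A$ consist of $n-2$ entries equal to $n^{-1/2}$. It is regular by Theorem~\ref{criteria}(a). The spline $g_A$ has a knot at $0$ or at $n^{-1/2}<r$, so $h_A(x)/x$ is not constant on $(0,r)$. Hence $D(A)>0$ by Lemma~\ref{regular}, and the inequality is strict.
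\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex}]
Affine functions $\Phi$ give equality. So, by approximation and scaling, it suffices to show that $\E(\tau^2-X_u^2)_+\ge\E(\tau^2-X_v^2)_+$ for every $\tau>0$. The largest coordinate is monotone along the ordered segment from $u^2$ to $v^2$. Where it is at most $\tau^2$, we use Lemma~\ref{dom}. On the rest of the segment, we use
$$\E(\tau^2-X_A^2)_+=2\tau^3\int_0^1\xi^2\sigma(\xi\tau,A)\,d\xi .$$
There the appended entry $\xi\tau$ does not exceed $\max A$, so Theorem~\ref{main} applies to $(\xi\tau,A)$ after normalization.
\end{proof}

\noindent{\em Remark.} The Schur concavity in Theorem~\ref{main} is not strict. For $A=(1,1,1)$, the function $h_A(x)/x$ is constant on $(0,1)$. Hence $\sigma(1,1,1,b,c)$ depends only on $b^2+c^2$ when $b+c\le1$.

\appendix
\section{Two explicit estimates}

\begin{theorem}\label{app}
Let $0<c<b\le1$, and let $B$ be a list with $S=|B|^2\ge2-s$ and largest entries $\eta\ge\eta'$. Then $D(1,B)\ge0$ in each of the following cases.
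\begin{enumerate}
\item $S\le4/7$ and $\eta\le\sqrt{1-S}$.
\item $4/7\le S\le3/2$, $\eta\le\min(c,0.7)$ and $\eta+\eta'\le1$, and in addition $\eta\le0.65$ if $S\le0.69$.
\end{enumerate}
\end{theorem}

\subsection{Proof of (1)}
Put $\tau=\sqrt{1-S}$. From $b^2c^2\ge s-1\ge\tau^2$ we get $r\ge1+\tau$ and $l\le1-\tau$. Comparing second derivatives gives
$$\chi(\rho)\le(r-\rho)(\rho-q)+(\rho-r)_+^2+\frac wr(\rho-r)_++(l-\rho)_+^2+(-l-\rho)_+^2+\frac wl\bigl((l-\rho)_+-(-l-\rho)_+\bigr),$$
with equality for $\rho\ge-r$. We integrate over $[1-y,1+y]$ and put $p=(y-\tau)_+$. Each of the three squares contributes at most $p^3/3$. The term with $w/r$ contributes at most $wp^2/(2+2\tau)$. The last term contributes $\frac wl\int_{-l}^l(y-1+x)_+dx$. By convexity, the average here increases with $l$, so this is at most $wp^2/(2-2\tau)$.

Since $w\le s$ and $K:=s/(\tau S)\ge2/S>3$, these contributions add up to at most
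$$p^3+\frac wSp^2\le K\Bigl(\frac{p^3}3+\tau p^2\Bigr)=K\int_0^y(x^2-\tau^2)_+dx .$$
So \eqref{two} gives $D(1,y)\ge y^2/3-\Psi(1)-\frac K2\E(y^2U^2-\tau^2)_+$. Merge $B$ into a single entry $y$ and apply Lemma~\ref{dom}. This yields
$$D(1,B)\ge\frac S3-\Psi(1)-\frac{s\gamma(z)}{3\tau},\qquad z=\tau\sqrt{3/S}\ge\frac32,$$
where, with $\phi$ the standard normal density,
$$\gamma(z)=\int_z^\infty(x^2-z^2)\phi(x)\,dx=z\phi(z)+(1-z^2)\mathbb{P}(G>z).$$

Let $\beta=\sqrt{s/2}>0.845$. As $\sqrt s\le r\le2\beta$, we have $\Psi(1)=r+s/r-1-s\le(2\beta-1)(1-\beta)$. Moreover $\gamma(z)/(3\tau)<0.057$, so $(2\beta-1)(1-\beta)+2\beta^2\gamma(z)/(3\tau)$ decreases in $\beta$. We may therefore take $s=2-S$. After division by $S=2(1-\beta^2)$, it remains to show that
$$f_1(S):=\frac{5-4\beta}{6(1+\beta)}\ \ge\ \frac19\Bigl(\tau+\frac1\tau\Bigr)(z^2+3)\gamma(z)=:f_2(S).$$
Both functions increase with $S$. For $f_2$ this follows from $\gamma'(z)=-2z\mathbb{P}(G>z)$ and $\gamma(z)\le2\mathbb{P}(G>z)$. Three comparisons now cover $(0,4/7]$:
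$$f_2(0.45)<0.075<f_1(0),\qquad f_2(0.55)<0.129<f_1(0.45),\qquad f_2(4/7)<0.142<f_1(0.55).$$

\subsection{The function $L$}
We use the product formula $j(x)=\prod_k(1-x^2/z_k^2)$, where $z_1=4.4934\ldots$, $z_2>2\pi$ and $\sum z_k^{-2}=1/10$; see \cite{W}. Define $\bar L(x)=e^{-x^2/7}$ for $x\le4$, and $\bar L(x)=\max(e^{-x^2/7},25.4\,x^{-4})$ for $x\ge4$.

\begin{lemma}\label{Lbounds}
Let $c<b\le1$. Then
\begin{enumerate}
\item[(i)] $L(t)\ge e^{-st^2/14}(1-0.0024\,t^4)$ on $[0,\pi]$;
\item[(ii)] $L(t)\le\bar L(t\sqrt{s/2})$ on $[0,2\pi]$;
\item[(iii)] $L\ge0$ on $[0,2\pi]$ if $c>1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By the product formula, $-(\log j(x)+x^2/10)/x^4$ increases on $(0,\pi]$. Its value at $\pi$ is less than $0.0021$. Jensen's inequality in \eqref{L} gives $\log L(t)\ge-st^2/14-\frac59\cdot0.0021(b^4+c^4)t^4$.

(ii) For $0\le x,y\le2\pi$ we have $j(x)j(y)\le j(\sqrt{(x^2+y^2)/2})^2$. This is trivial if $j(x)j(y)\le0$, and otherwise follows from the AM--GM inequality applied to each factor. So, with $x=t\sqrt{s/2}$,
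$$L(t)\le\frac5{x^5}\int_0^x\xi^4j(\xi)^2d\xi=\frac{45}{2x^4}\bigl(1+\sinc2x-2\sinc^2x\bigr).$$
For $x\ge4$ this is at most $25.4\,x^{-4}$. For $x\le4$, put $y=\xi^2\le16$ and $y_1=z_1^2$. We claim that
$$j(\xi)^2\le(1-y/y_1)^2e^{2y/y_1-y/5}\le(1-2y/35)e^{-y/7}.$$
The first inequality comes from the product formula. For the second, the logarithm of the quotient of the right side by the left vanishes at $0$ and exceeds $0.017$ at $16$. Its derivative has the sign of the decreasing function $35(17.5-y)-y_1(y_1-y)$, so it is nonnegative in between. Finally, $(\xi^5e^{-\xi^2/7})'=5\xi^4(1-2\xi^2/35)e^{-\xi^2/7}$.

(iii) Put $x=bt$ and $y=ct$, so that $x/2<y<x\le2\pi$. If $x\le z_1$, use \eqref{L}. If $x>z_1$ and $y\le\pi$, all three terms in the definition of $M$ are nonnegative. If $y>\pi$ and $x<2\pi$, then
$$M(t)=\frac{2xy\sin x\sin y}{x^2-y^2}\sum_{k\ge1}\Bigl(\frac2{y^2-k^2\pi^2}-\frac2{x^2-k^2\pi^2}\Bigr)\ge0$$
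by the partial fraction expansion of the cotangent. The endpoint follows by continuity.
\end{proof}

\subsection{Proof of (2): the main term}
By \eqref{L}, we must show that $\int_0^\infty t^3\sin t\;LP_B\,dt\ge0$. We compare with the extreme parameters $S=4/7$ and $s=10/7$. Define
$$\Lambda(t)=\begin{cases}e^{-5t^2/49}(1-0.0024\,t^4),&t\le\pi,\\ \bar L(t\sqrt{5/7}),&t>\pi,\end{cases}\qquad P_0(t)=\begin{cases}e^{-2t^2/21}&\text{if }\eta\le1/2,\\ \sinc(t/2)\,e^{-3t^2/56}&\text{if }\eta>1/2,\end{cases}$$
and put $\mu=e^{(10/7-s)\pi^2/14}$. We claim that
\begin{equation}\label{cross}
\sin t\,\Bigl(L(t)e^{(S-4/7)(\pi^2-t^2)/6}-\mu\Lambda(t)\Bigr)\ge0\qquad\text{on }[0,2\pi].
\end{equation}
The hypotheses give $(S-4/7)/6+(s-10/7)/14\ge0$. Together with Lemma~\ref{Lbounds}(i), this proves \eqref{cross} on $[0,\pi]$. On $[\pi,2\pi]$ we use Lemma~\ref{Lbounds}(ii). If $s\le10/7$, we combine it with the same inequality and the fact that $\bar L(x)e^{x^2/7}$ is nondecreasing. If $s\ge10/7$, we use $S\ge4/7$ and the fact that $\bar L(\beta t)e^{\beta^2\pi^2/7}$ is nonincreasing in $\beta\in(0,1]$.

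By the series for $\log\sinc$, the function $P_B(t)e^{(S-4/7)t^2/6}/P_0(t)$ is positive and nonincreasing for $t<\min(2\pi,\pi/\eta)$. If $\eta>1/2$, then $P_B\le0\le L$ on $[\pi/\eta,2\pi]$, by Lemma~\ref{Lbounds}(iii). Consequently,
$$\int_0^{2\pi}t^3\sin t\;LP_B\,dt\ge\kappa J,\qquad \kappa=\frac{\mu P_B(\pi)}{P_0(\pi)},\qquad J=\int_0^{2\pi}t^3\sin t\;\Lambda P_0\,dt .$$
The number $J$ depends only on which of the two functions $P_0$ is used. By \eqref{gauss}, the integral $\int_0^\infty t^3\sin t\;e^{-5t^2/49}P_0\,dt$ equals $1.680\ldots$ in the first case and $2.161\ldots$ in the second. Its part beyond $2\pi$ is less than $0.02$. Since $0\le P_0\le e^{-2t^2/21}$ on $[0,2\pi]$, passing to $\Lambda$ costs at most the sum of
$$0.0024\int_0^\pi t^7\sin t\;e^{-29t^2/147}dt<0.27,\qquad\int_\pi^{2\pi}t^3|\sin t|\bigl(\Lambda-e^{-5t^2/49}\bigr)e^{-2t^2/21}dt<0.06 .$$
Hence
\begin{equation}\label{J}
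J>1.3\ \text{ if }\eta\le1/2,\qquad J>1.8\ \text{ if }\eta>1/2 .
\end{equation}

\subsection{Proof of (2): the tail}
It remains to show that
$$T:=\frac1\kappa\int_{2\pi}^\infty t^3|\sin t|\,|LP_B|\,dt$$
is below the bounds in \eqref{J}. We have $P_0(\pi)<0.391$ in the first case and $P_0(\pi)<0.376$ in the second. We also use $s\ge1/2$ and $2\sin(0.35\pi)>1.782$.

\emph{Case I: $c\le0.35$.} Here $b^2\ge0.3775$, $s\le1.1225$ and $S\ge0.8775$, so $1/\mu<0.81$. The bound $|j(x)|\le6/x^2$ gives $|L(t)|\le10/(bt)^2$. By \eqref{ratio} with $\delta=0.35$ and $N\ge7.16$,
$$T\le0.391\cdot0.81\cdot\frac{10}{0.3775}\cdot\frac{4\pi^2\cdot1.782^{-7.16}}{5.16}<1.03.$$

In the other cases $c\ge c_0$, where $c_0=0.35$ if $\eta\le1/2$, and $c_0=1/2$ if $\eta>1/2$. Hence
$$b^2c^2\ge\nu(s):=\max\bigl(s-1,\;c_0^2(s-c_0^2)\bigr)>0.046 .$$
For $t\ge2\pi$ put $\omega=1/(bct^2)<0.119$. Then
$$M(t)=(\sinc lt-\omega\cos lt)+(\sinc rt+\omega\cos rt).$$
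The first bracket has modulus at most $1$. The second has modulus at most $\sqrt{\omega/4+\omega^2}$, because $r^2\ge4bc$. So $|M(t)|\le m(s)$, where $m(s)=1.124$ for $s>5/4$ and $m(s)=1.21$ otherwise. The function
$$R(s)=\frac{45\,m(s)}{2\nu(s)}\,e^{(s-10/7)\pi^2/14}$$
decreases on $[1/2,2]$, since $\nu'/\nu\ge1$. Therefore
\begin{equation}\label{T}
T\le P_0(\pi)R(2-S)\,Q,\qquad Q=\int_{2\pi}^\infty\frac{|\sin t|}t\,\frac{|P_B(t)|}{P_B(\pi)}\,dt.
\end{equation}
To bound $Q$, we use $\int_{k\pi}^{(k+1)\pi}|\sin t|f(t)\,dt\le\frac2\pi\int_{k\pi}^{(k+1)\pi}f(t)\,dt$ for convex $f$.

\emph{Case II: $c>0.35$ and $\eta\le1/2$.} We have $|\sinc x|\le0.2173$ for $x\ge\pi$, and $e^{-4\pi^2/6}<0.2173^4$. Thus $|P_B(t)|\le0.2173^{4S}$ for $t\ge2\pi$. Use this on $[2\pi,3\pi]$, where $\int\sinc<0.257$, and use $|P_B(t)|\le(2/t)^{4S}$ beyond $3\pi$. Since $P_B(\pi)\ge(2/\pi)^{4S}$ and $4S\ge16/7$, we get
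$$Q\le0.536\cdot0.3414^{4S}.$$

\emph{Case III: $1/2<\eta\le0.65$.} The other entries of $B$ are at most $\delta=1-\eta\in[0.35,1/2)$, and
$$1+\frac{S-\eta^2}{\delta^2}\ge N:=2.215+4(S-4/7).$$
Apply \eqref{ratio} to those entries, and use $|\sinc\eta t|/\sinc\eta\pi\le\pi/(t\sin\pi\delta)$. This gives
$$Q\le\frac2\pi\cdot\frac{1.782^{-N}}N.$$

\emph{Case IV: $0.65<\eta\le0.7$.} Now $S>0.69$, and the other entries are at most $0.35$. Also $2\sin\pi\eta>1.618$. The same argument gives
$$Q\le\frac2\pi\cdot\frac{1.782^{-N}}{1.618\,(N+1)},\qquad N=\frac{S-0.49}{0.1225}.$$

The table lists the resulting bounds in \eqref{T}, rounded up.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$S$&$4/7$&$0.69$&$3/4$&$0.8775$&$3/2$\\
\hline
Case II&$1.07$&&$0.81$&$0.87$&$0.11$\\
Case III&$1.78$&&$1.45$&&$0.30$\\
Case IV&&$1.65$&$1.34$&&$0.04$\\
\hline
\end{tabular}
\end{center}
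Between consecutive entries of a row, the bound is a log-convex function of $S$. Its only discontinuity is an upward jump at $S=3/4$. Hence $T<1.3$ in Cases I and II, and $T<1.8$ in Cases III and IV. By \eqref{J}, the integral $\int_0^\infty t^3\sin t\;LP_B\,dt$ is at least $\kappa(J-T)>0$, which proves Theorem~\ref{app}. \qed

\end{document}
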